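\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Abelian varieties over prime fields without CM lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
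We ask whether an abelian variety over $\F_p$ is always the reduction of one with complex multiplication, no isogeny being allowed. We give counterexamples for every prime $p$, every dimension $g$ and every $p$-rank at most $g-2$, which is the best possible range. For $p>2^g$ we give counterexamples with every Newton polygon in this range, and we show that the $p$-divisible group of the reduction of a CM abelian variety is a product of isoclinic groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Every abelian variety $A_0$ over a finite field has complex multiplication (CM), and it is an old problem to decide when $A_0$ is the reduction of a CM abelian variety in characteristic zero. Up to isogeny and extension of the ground field this is always so, by Honda--Tate theory \cite{tate}; the refinements in which the ground field is kept fixed are settled in the book of Chai, Conrad and Oort \cite{cco}. When no isogeny is allowed, the answer depends on the $p$-rank $f$ and the dimension $g$. If $f=g$ there is the Serre--Tate canonical lift. Oort \cite[Theorems A and B]{oort92} proved that a CM lift also exists if $f=g-1$, and that for $g\geq 3$ and $f\leq g-2$ there are abelian varieties over $\overline{\F}_p$ with no CM lift. More recently, Kisin, Lam, Shankar and Srinivasan \cite{klss} showed that only finitely many $p$-divisible groups in a given isogeny class have CM lifts. These negative results use the infinitely many points of a positive dimensional family, and do not say whether a counterexample can be found among the finitely many abelian varieties of dimension $g$ over the prime field.

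Over the prime field, the known evidence points the other way. Centeleghe and Stix \cite{cs} describe abelian varieties over $\F_p$ by lattices with a Frobenius endomorphism, much as Deligne described ordinary abelian varieties by means of their canonical lifts. Moreover, following the work on the almost ordinary case in \cite{os, bkm}, Yang \cite{yang} recently proved that every simple superspecial abelian surface over $\F_p$ has a CM lift. Among simple surfaces over $\F_p$, this leaves only the supersingular ones of $a$-number $1$. We are thus led to the prime field case of Oort's problem.

\begin{question}\label{question:intro}
Does every abelian variety over $\F_p$ have a CM lift? If not, for which $p$-ranks and Newton polygons is this true?
\end{question}

We use the most generous notion of lift: $A_0$ \emph{has a CM lift} if its base change to $\overline{\F}_p$ is isomorphic to the reduction of a CM abelian variety over $\Qbar_p$. There is no restriction on the ramification, the residue field, the CM algebra, or the order of that algebra which acts. A CM lift over an arbitrary local domain of characteristic zero yields one in this sense, since we may dominate the base by a valuation ring, and CM abelian varieties descend to $\Qbar$ and have potentially good reduction.

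\begin{thm}\label{thm:main}
Let $p$ be a prime and let $g\geq 2$.
\begin{enumerate}
\item For every $f$ with $0\leq f\leq g-2$, there is an abelian variety over $\F_p$ of dimension $g$ and $p$-rank $f$ which has no CM lift.
\item If $p>2g$, there is a supersingular abelian variety over $\F_p$ of dimension $g$ which has no CM lift.
\item Suppose $p>2^g$, and fix a symmetric Newton polygon of height $2g$. Then all abelian varieties over $\F_p$ with this Newton polygon have CM lifts if and only if its $p$-rank is at least $g-1$.
\end{enumerate}
\end{thm}

We know of no earlier example over a prime field. Ours are explicit. The smallest is, for any $p$, a simple abelian surface of $a$-number $1$ whose Frobenius has characteristic polynomial $x^4+px^2+p^2$. In particular Yang's theorem does not extend to all simple surfaces. Along the way we obtain the following restrictions, which hold over any finite field.

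\begin{thm}\label{thm:structure}
Let $A_0$ be an abelian variety over $\overline{\F}_p$ of dimension $g$ and $p$-rank $g-n$ which has a CM lift.
\begin{enumerate}
\item The group $A_0[p^\infty]$ has a model over $\F_{p^m}$ for some $m\leq 2^n$.
\item If $p>2^n$, then $A_0[p^\infty]$ is a direct product of isoclinic $p$-divisible groups.
\end{enumerate}
\end{thm}

The first part makes explicit the bound on fields of definition which underlies the finiteness theorem of \cite{klss}.

\begin{rmk}
The second part shows that, for $p>2^g$, \emph{no} abelian variety with $a$-number $1$ and a slope in $(0,\frac12)$ has a CM lift. The locus where $a=1$ is open and dense in every non-ordinary Newton stratum of the moduli space of principally polarized abelian varieties \cite{oort01}. So in a stratum with such a slope, the points with CM lifts all lie in the complement of this locus.
\end{rmk}

\begin{rmk}
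Part (1) of Theorem~\ref{thm:main} answers Question~\ref{question:intro} completely as far as the $p$-rank is concerned. For individual Newton polygons our answer is complete only when $p>2^g$, and we do not determine what happens for all smaller primes. We also make no claim that our examples are geometrically simple, or principally polarizable over $\F_p$.
\end{rmk}

The proofs go as follows. As in \cite{klss}, and as in the residual reflex condition of \cite{cco}, we use the Galois action on a hypothetical CM lift to constrain its reduction. The main theorem of complex multiplication turns this action into an identity between lattices: up to automorphisms of the Dieudonn\'e module, every reflex norm from the $p$-adic reflex field $E$ is a power of Frobenius. We test this identity on the Dieudonn\'e modules $\Z_p[\pi,p/\pi]$, where $\pi$ is a Weil number. The reflex norm of $p$ forces an algebraic relation on $\pi$, which makes $[E:\Q_p]$ divisible by integers of our choosing. This contradicts the fact that $[E:\Q_p]$ is the size of an orbit of CM types. The reflex norms of units supply the rest: roots of unity separate the slopes, and principal units control the ramification of $E$.

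\subsection{Notations}
We allow $p=2$. We write $v$ for the valuation on $\Qbar_p$ with $v(p)=1$, $k=\overline{\F}_p$ for its residue field, $W=W(k)$, and $\Gamma=\Gal(\Qbar_p/\Q_p)$. We take $\Qbar$ to be the algebraic closure of $\Q$ in $\Qbar_p$. Dieudonn\'e modules are contravariant, and the $a$-number of a Dieudonn\'e module $\D$ over $k$ is $\dim_k\D/(F\D+V\D)$. If $m$ is an integer such that $m\lambda\in\Z$ for every slope $\lambda$ of $\D$, and $x\in\Q_p^\times$, then $x^{m\nu}$ denotes the automorphism of the isocrystal $\D[1/p]$ which is multiplication by $x^{m\lambda}$ on the part of slope $\lambda$. It preserves every sub-isocrystal.

\section{Reduction to a condition on Dieudonn\'e modules}\label{sec:reduction}
In this section $A_0$ is an abelian variety over $k$ of dimension $g$ and $p$-rank $g-n$, with Dieudonn\'e module $\D$. We assume that $A_0$ is the reduction of a CM abelian variety $B$, which we may take to be defined over $\Qbar$.

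Choose a product of CM fields $L\subset\End(B)\otimes\Q$ of degree $2g$, and let $\Phi\subset\Hom(L,\Qbar_p)$ be the CM type of $B$. Complex conjugation on $L$ induces an involution $c$ of $\Hom(L,\Qbar_p)$ which commutes with $\Gamma$. Write $L\otimes\Q_p=\prod_w L_w$. The factors $L_w$ correspond to the $\Gamma$-orbits on $\Hom(L,\Qbar_p)$, and we let $\Phi_w$ be the part of $\Phi$ in the orbit of $w$.

Let $\Omega$ be the $\Gamma$-orbit of $\Phi$, let $\Gamma_E$ be the stabilizer of $\Phi$, and let $E$ be its fixed field. Thus $E$ is the closure in $\Qbar_p$ of the reflex field $E_0$ of $(L,\Phi)$. We put
\[
m=[E:\Q_p]=|\Omega|.
\]
The reflex norm restricts to a homomorphism $N\colon E^\times\to(L\otimes\Q_p)^\times$, given by
\begin{equation}\label{eq:norm}
\phi(N(a))=\prod_{\sigma\in\Gamma/\Gamma_E,\ \phi\in\sigma\Phi}\sigma(a)\qquad\text{for }\phi\in\Hom(L,\Qbar_p).
\end{equation}
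The algebra $L\otimes\Q_p$ acts on $\D[1/p]$, but its maximal order need not preserve $\D$.

\begin{prop}\label{prop:reflex}
Let $a\in\cO_E$ be non-zero, and let $r=v(\Nm_{E/\Q_p}a)$. Then $N(a)\D=F^r\D$. In particular, $N(a)$ is an automorphism of $\D$ for every $a\in\cO_E^\times$.
\end{prop}
\begin{proof}
We normalize reciprocity maps so that uniformizers correspond to arithmetic Frobenius elements. The main theorem of complex multiplication (\cite[Theorem 18.6]{shimura}; see \cite{milne} for CM algebras) says the following. Let $\sigma\in\Gal(\Qbar/E_0)$, and let $s$ be a finite id\`ele of $E_0$ whose image under the reciprocity map is $\sigma|_{E_0^{\rm ab}}$. Then there is an $L$-linear quasi-isogeny $\psi\colon B\to\sigma B$ such that
\[
\psi(x)=N_\Phi(s)\,\sigma(x)
\]
for all $x$ in the rational adelic Tate module of $B$. Here $N_\Phi$ is the global reflex norm.

We apply this to an element $\sigma\in\Gamma_E$ lifting the image of $a$ under local reciprocity, and to the id\`ele $s$ which is $a$ at the given place and $1$ elsewhere. Then $N_\Phi(s)$ is $N(a)$ at $p$, and $1$ at every other prime. As $\sigma$ acts on $k$ by $x\mapsto x^{p^r}$, the reduction of $\sigma B$ is $A_0^{(p^r)}$. For $\ell\neq p$, the map $\psi$ agrees with $\sigma$ on the $\ell$-adic Tate module. The reduction of $\psi$ therefore agrees on this Tate module with the relative Frobenius $\Fr^r\colon A_0\to A_0^{(p^r)}$, and so it equals $\Fr^r$.

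Now consider $\beta=\psi\circ N(a)^{-1}\in\Hom(B,\sigma B)\otimes\Q_p$. It acts on the rational $p$-adic Tate module as $\sigma$, so it maps $T_pB$ isomorphically onto $T_p(\sigma B)$. In characteristic zero, a quasi-homomorphism with $\Q_p$-coefficients which respects the $p$-adic Tate modules has $\Z_p$-coefficients. This applies to both $\beta$ and $\beta^{-1}$, and hence $\beta$ reduces to an isomorphism $\beta_0\colon A_0[p^\infty]\to A_0^{(p^r)}[p^\infty]$. We have shown that $\Fr^r=\beta_0\circ N(a)$. Comparing the images of the induced maps of Dieudonn\'e modules gives $F^r\D=N(a)\D$.
\end{proof}

\begin{cor}\label{cor:conditions}\hfill
\begin{enumerate}
\item The $L_w$-component of $\D[1/p]$ has dimension $[L_w:\Q_p]$, and is isoclinic of slope $\lambda_w=|\Phi_w|/[L_w:\Q_p]$. Moreover $m\lambda_w\in\Z$.
\item We have $F^m\D=p^{m\nu}\D$, and $x^{m\nu}\D=\D$ for all $x\in\Z_p^\times$. The same holds for every direct summand of the Dieudonn\'e module $\D$.
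\item We have $m\leq 2^n$, and $m$ divides $2^n\,n!$.
\end{enumerate}
\end{cor}
\begin{proof}
The dimension in (1) is the height of the $L_w$-component of $B[p^\infty]$, taken up to isogeny, which is $[L_w:\Q_p]$. For an embedding $\phi$ in the orbit of $w$, let $m_w$ be the number of members of $\Omega$ which contain $\phi$. It depends only on $w$, and double counting gives $m_w[L_w:\Q_p]=m|\Phi_w|$. By \eqref{eq:norm}, the $w$-component of $N(x)$ is $x^{m_w}$ for $x\in\Q_p^\times$. Proposition~\ref{prop:reflex} with $a=p$ says that $N(p)^{-1}F^m$ maps $\D$ onto itself. So the $L_w$-component is isoclinic of slope $m_w/m$, which is the Shimura--Taniyama formula. This proves (1). It also shows that $N(x)=x^{m\nu}$, and (2) follows from the proposition.

Let $\Sigma\subset\Hom(L,\Qbar_p)$ be the union of the orbits with $0<\lambda_w<1$. By (1), it consists of $n$ pairs $\{\phi,c\phi\}$, and $\Phi$ contains all the embeddings of slope $1$ and none of slope $0$. So $\Omega$ is identified with the orbit of $\Phi\cap\Sigma$. There are $2^n$ ways of choosing one element from each pair, and $\Gamma$ acts through the group of permutations of $\Sigma$ commuting with $c$, which has order $2^n\,n!$. This proves (3).
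\end{proof}

We keep the notation $\Sigma$ for the rest of the paper, and we regard the members of $\Omega$ as subsets of $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Corollary~\ref{cor:conditions}, the operator $p^{-m\nu}F^m$ is a bijection of $\D$, semilinear for the $m$-th power of the Frobenius of $W$. Its fixed points form a $W(\F_{p^m})$-structure on $\D$. This structure is stable under $F$ and $V$, which commute with the operator. Since $m\leq 2^n$, this proves (1).

For (2), the parts of slope $0$ and $1$ always split off. Let $x\in\Z_p^\times$ be a root of unity of order $p-1$. Then $x^{m\nu}$ is an automorphism of $\D$ of order dividing $p-1$, so $\D$ is the direct sum of its eigenspaces. If $\lambda\neq\lambda'$ are slopes in $(0,1)$, then $m\lambda$ and $m\lambda'$ are distinct integers between $1$ and $m-1$. As $m<p$, we get $x^{m\lambda}\neq x^{m\lambda'}$. Hence the eigenspaces separate these slopes.
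\end{proof}

\section{Explicit Dieudonn\'e modules over the prime field}
\subsection{Cyclic modules}
Call a monic polynomial $P\in\Z[x]$ \emph{admissible} if its roots are simple, and all of them are non-real, have complex absolute value $\sqrt p$, and have $p$-adic valuation in $(0,1)$. For such a $P$, let $\pi$ be the class of $x$ in $\Q_p[x]/(P)$, let $\bar\pi=p/\pi$, and put
\[
R(P)=\Z_p[\pi,\bar\pi]\subset\Q_p[x]/(P).
\]
These rings are the $p$-adic completions of the orders used in \cite{waterhouse, cs}.

\begin{prop}\label{prop:cyclic}
Let $P$ be admissible of degree $2n$. There is an abelian variety $A(P)$ over $\F_p$ whose Dieudonn\'e module is $R(P)$, with $F=\pi$ and $V=\bar\pi$. It has dimension $n$, $p$-rank $0$ and $a$-number $1$, and its slopes are the valuations of the roots of $P$.
\end{prop}
\begin{proof}
Over the prime field, a simple abelian variety whose Frobenius is not real has commutative endomorphism algebra \cite[Theorem 6.1]{waterhouse}. By Honda--Tate theory, $P$ is therefore the characteristic polynomial of Frobenius on some abelian variety over $\F_p$. Its rational Dieudonn\'e module is free of rank one over $\Q_p[x]/(P)$, with $F$ acting as $\pi$. Every lattice stable under $F$ and $V$ comes from an isogenous abelian variety over $\F_p$, and we choose the lattice $R(P)$. Finally $R(P)/(\pi,\bar\pi)=\F_p$, because $\pi\bar\pi=p$ and both $\pi$ and $\bar\pi$ are topologically nilpotent. So the $a$-number is $1$.
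\end{proof}

We write $\D(P)=R(P)\otimes W$ for the Dieudonn\'e module of $A(P)$ over $k$. Note that $F^r\D(P)=\pi^r\D(P)$. We will use two families of admissible polynomials.

\begin{itemize}
\item For integers $0<d<h/2$, let
\[
Q_{d,h}(x)=x^{2h}+p^dx^h+p^h.
\]
The roots of $y^2+p^dy+p^h$ are non-real of absolute value $p^{h/2}$. So $Q_{d,h}$ is admissible, with slopes $d/h$ and $1-d/h$, each of multiplicity $h$.
\item For a prime $\ell$, let $C_\ell(y)=1+y+\dots+y^{\ell-1}$. If $\Psi$ is a product of distinct polynomials $C_\ell$, let
\[
P_\Psi(x)=p^{\deg\Psi}\,\Psi(x^2/p).
\]
This is admissible, and $A(P_\Psi)$ is supersingular of dimension $\deg\Psi$.
\end{itemize}

The following lemma records what we need about $a$-number $1$.

\begin{lem}\label{lem:a-one}
Let $\D$ be a Dieudonn\'e module over $k$ with $a$-number $1$ and all slopes in $(0,1)$.
\begin{enumerate}
\item $\D$ is indecomposable.
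\item Suppose all the slopes are $\frac12$. If the eigenvalues of $\alpha\in\End(\D)$ all have positive valuation, then they all have valuation at least $\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
The $a$-number is additive, and is positive on every non-zero direct summand of $\D$. This gives (1). In (2), $\alpha$ acts nilpotently on the line $\D/(F\D+V\D)$, so $\alpha\D\subset F\D+V\D$. Choose a lattice $\D'\supset\D$ with $F\D'=V\D'$, so that $F^2\D'=p\D'$. Since $\alpha$ commutes with $F$ and $V$, for every $r\geq0$ we have
\[
\alpha^{2r}\D\subset\sum_{i+j=2r}F^iV^j\D\subset p^r\D'.
\]
Thus the powers of $\alpha^2/p$ are bounded, and its eigenvalues are integral.
\end{proof}

\subsection{Supersingular modules}
In the supersingular case, Corollary~\ref{cor:conditions} becomes a divisibility condition on the degree of the reflex field.

\begin{prop}\label{prop:divisibility}
Let $P$ be admissible with all roots of valuation $\frac12$. Suppose that $\D(P)$ is a direct summand of the Dieudonn\'e module of an abelian variety with a CM lift, and let $m$ be as in \S\ref{sec:reduction}. Then $m=2t$ is even, and the following hold for any odd prime $\ell$.
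\begin{enumerate}
\item If $P_{C_\ell}$ divides $P$, then $\ell$ divides $t$.
\item If $p$ is odd and $P_{C_2C_\ell}$ divides $P$, then $2\ell$ divides $t$.
\item If $p=2$ and $P=(x^2-2x+2)P_{C_\ell}$, then $v(i^t-1)\geq(\ell-1)/2$, where $i^2=-1$.
\end{enumerate}
\end{prop}
\begin{proof}
By Corollary~\ref{cor:conditions}, $m=2t$ is even and $\pi^{2t}\D(P)=p^t\D(P)$. So, writing $u=\pi^2/p$, the element $u^t\in R(P)[1/p]$ lies in $R(P)\otimes W$, and hence
\begin{equation}\label{eq:relation}
u^t\in R(P).
\end{equation}
The same relation then holds for every factor $P'$ of $P$, since $R(P)$ maps onto $R(P')$.

Consider a factor $P_\Psi$. We have $\Q_p[x]/(P_\Psi)=\Q_p[u]\oplus\pi\Q_p[u]$, with $\Q_p[u]\cong\Q_p[y]/(\Psi)$. The ring $R(P_\Psi)$ is spanned over $\Z_p$ by the powers of $\pi$ and of $\bar\pi=\pi u^{-1}$. The odd powers lie in $\pi\Q_p[u]$, and the even powers are the elements $p^ju^{\pm j}$ with $j\geq0$. As $\Psi(0)=1$, we have $u^{-1}\in\Z_p[u]$. It follows that
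\[
R(P_\Psi)\cap\Q_p[u]\subset\Z_p+p\Z_p[u].
\]
So \eqref{eq:relation} implies that $y^t$ is a constant in $\F_p[y]/(\Psi)$.

The ring $\F_p[y]/(C_\ell)$ has basis $1,y,\dots,y^{\ell-2}$, and in it $y^\ell=1$ and $y^{\ell-1}=-1-y-\dots-y^{\ell-2}$. Therefore $y^t$ is a constant only if $\ell$ divides $t$, and the constant is then $1$. This proves (1), also when $\ell=p$. For (2) we take $\Psi=C_2C_\ell$. The constant is still $1$, and setting $y=-1$ gives $(-1)^t=1$ in $\F_p$.

For (3), write $P_{C_\ell}(x)=x^{\ell-1}H(x+2/x)$ with $H\in\Z[z]$ monic of degree $\ell-1$, and put $\theta=\pi+\bar\pi\in R(P)$. Since $\pi^2=\theta\pi-2$, the ring $R(P)/(H(\theta))$ is generated as a $\Z_2$-module by the $2(\ell-1)$ elements $\theta^j$ and $\pi\theta^j$ with $0\leq j<\ell-1$. It maps onto $R(P_{C_\ell})$, which is free of rank $2(\ell-1)$. Hence the kernel of $R(P)\to R(P_{C_\ell})$ is generated by $H(\theta)$. By (1) and \eqref{eq:relation}, this kernel contains $u^t-1$. Now apply the homomorphism $R(P)\to\Z_2[i]$ sending $\pi$ to $1+i$. It sends $u$ to $i$, so $i^t-1$ is divisible by
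\[
H(2)=\frac{2^{\ell-1}C_\ell(i)}{(1+i)^{\ell-1}},
\]
which has valuation at least $(\ell-1)/2$.
\end{proof}

\section{Computations}
Let us say that an abelian variety $A$ over $\F_p$ is \emph{obstructed} if, for every ordinary abelian variety $A'$ over $\F_p$ (possibly zero), the product $A\times A'$ has no CM lift. There are ordinary elliptic curves over every $\F_p$. So it is enough for us to construct obstructed abelian varieties of $p$-rank $0$. In each proof below we suppose that some $A\times A'$ has a CM lift, and we use the notation of \S\ref{sec:reduction} for that lift. The integer $n$ of that section is then $\dim A$.

\subsection{Examples of every $p$-rank}
We first note that the slopes $1/h$ and $1-1/h$ make a known contribution to $m$.

\begin{lem}\label{lem:slope}
In the setting of \S\ref{sec:reduction}, suppose that the slope $1/h$ occurs with multiplicity exactly $h$, where $h\geq3$. Let $\Sigma'\subset\Sigma$ be the set of embeddings of slope $1/h$ or $1-1/h$. Then the $\Gamma$-orbit of $\Phi\cap\Sigma'$ has $h$ elements.
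\end{lem}
\begin{proof}
By Corollary~\ref{cor:conditions}(1), every factor $L_w$ of slope $1/h$ has degree $h|\Phi_w|$, and these degrees add up to $h$. So there is only one such factor, and $\Phi_w$ is a single embedding. Its orbit has $h$ elements. The embeddings of slope $1-1/h$ are the complex conjugates of those of slope $1/h$, so $\Phi_w$ determines $\Phi\cap\Sigma'$.
\end{proof}

\begin{prop}\label{prop:examples}
The following abelian varieties over $\F_p$ are obstructed:
\begin{enumerate}
\item $A(P_{C_\ell})$, of dimension $\ell-1$, for any odd prime $\ell$;
\item $A(P_{C_\ell})\times A(Q_{1,h})$, of dimension $\ell-1+h$, for any odd prime $\ell$ and any $h\geq3$ not divisible by $\ell$;
\item $A(Q_{1,h})$, of dimension $h$, if $p$ is odd and $h\geq3$ is odd;
\item $A\bigl((x^2-2x+2)P_{C_\ell}\bigr)$, of dimension $\ell$, if $p=2$ and $\ell\in\{3,5\}$.
\end{enumerate}
\end{prop}
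\begin{proof}
In cases (1) and (2), Proposition~\ref{prop:divisibility}(1) shows that $\ell$ divides $m$. In case (1), however, $m$ divides $2^{\ell-1}(\ell-1)!$, which is prime to $\ell$.

In case (2), let $\Sigma'$ be as in Lemma~\ref{lem:slope} and let $\Gamma'$ be the stabilizer of $\Phi\cap\Sigma'$. By the lemma, $m$ is $h$ times the size of the $\Gamma'$-orbit of $\Phi\setminus\Sigma'$. The set $\Sigma\setminus\Sigma'$ consists of $\ell-1$ conjugate pairs, so the size of this orbit divides $2^{\ell-1}(\ell-1)!$. Again $m$ is prime to $\ell$, a contradiction.

In case (3), Lemma~\ref{lem:slope} gives $m=h$. By Corollary~\ref{cor:conditions}(2), the operator $(-1)^{m\nu}$ preserves $\D(Q_{1,h})$. It acts as $-1$ on the part of slope $1/h$, and as $(-1)^{h-1}=1$ on the part of slope $1-1/h$. Since $p$ is odd, it splits $\D(Q_{1,h})$ into two non-zero summands. This contradicts Lemma~\ref{lem:a-one}(1).

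In case (4), we use parts (1) and (3) of Proposition~\ref{prop:divisibility}, noting that $v(i^t-1)$ is $\frac12$ for $t$ odd and $1$ for $t\equiv2\pmod4$. If $\ell=3$, then $6$ divides $t$, so $m\geq12>2^3$. If $\ell=5$, then $20$ divides $t$, so $m\geq40>2^5$. Both contradict Corollary~\ref{cor:conditions}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We need an obstructed abelian variety of $p$-rank $0$ in every dimension $n=g-f\geq2$. For $n=2$ and $n=4$ we use case (1) of Proposition~\ref{prop:examples}. For $n=3$ and $n=5$ we use case (3) if $p$ is odd, and case (4) if $p=2$.

Suppose $n\geq6$. If $n-3$ is not a power of $2$, let $\ell$ be an odd prime factor of $n-3$. Otherwise $(n-1)/2$ is odd and at least $3$, and we let $\ell$ be one of its prime factors. In both cases $\ell\leq n-2$, and $\ell$ does not divide $n+1$. So case (2) applies with $h=n+1-\ell$.
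\end{proof}

For $n=2$ the example is $A(x^4+px^2+p^2)$. It is simple over $\F_p$, since a root of this polynomial generates the quartic field $\Q(\sqrt p,\sqrt{-3})$.

\subsection{Supersingular examples}
In general dimension, the bounds of Corollary~\ref{cor:conditions}(3) are too weak to treat the supersingular case. We improve them by applying Proposition~\ref{prop:reflex} to principal units. Let $G$ be the image of $\Gamma$ in the group of permutations of $\Sigma$. Write $G=\Gal(K/\Q_p)$, and let $I\subset G$ be the inertia group. If $p>2n$, then $|G|$ is prime to $p$. So $K$ is tamely ramified, and $I$ is cyclic, say with generator $\tau$.

\begin{prop}\label{prop:inertia}
In the setting of \S\ref{sec:reduction}, suppose that $p>2n$, that $A_0$ has $a$-number $1$, and that its only slope in $(0,1)$ is $\frac12$. Then $\tau^2$ acts trivially on $\Omega$.
\end{prop}
\begin{proof}
Let $e=|I|$, let $\varpi$ be a uniformizer of $K$, and let $\kappa$ be the residue field of $K$. Let $\chi\colon I\to\kappa^\times$ be the injective character $\sigma\mapsto\sigma(\varpi)/\varpi$. Take an integer $0<j<e/2$ and an element $x\in\cO_K$, and put
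\[
\alpha=N\bigl(\Nm_{K/E}(1+x\varpi^j)\bigr).
\]
By Proposition~\ref{prop:reflex}, $\alpha$ is an automorphism of $\D$. By \eqref{eq:norm}, its eigenvalues on the summand of slope $\frac12$ are
\[
\phi(\alpha)=\prod_{\sigma\in G,\ \phi\in\sigma\Phi}\bigl(1+\sigma(x\varpi^j)\bigr),\qquad\phi\in\Sigma.
\]
Lemma~\ref{lem:a-one}(2), applied to $\alpha-1$ on this summand, shows that $v(\phi(\alpha)-1)\geq\frac12>j/e$. Hence
\[
\sum_{\sigma\in G,\ \phi\in\sigma\Phi}\sigma(x)\,\bigl(\sigma(\varpi)/\varpi\bigr)^j\equiv0\pmod\varpi
\]
for all $x$. Distinct cosets of $I$ induce distinct automorphisms of $\kappa$, and these are linearly independent. Taking the coefficient of the identity, we find
\begin{equation}\label{eq:sums}
\sum_{\sigma\in I,\ \phi\in\sigma\Phi}\chi(\sigma)^j=0\qquad\text{for all }\phi\in\Sigma\text{ and }0<j<e/2.
\end{equation}

Fix $\phi$, let $I_\phi$ be its stabilizer in $I$, and let $d=[I:I_\phi]$. Then $d\leq2n<p$, and $\chi^{e/d}$ identifies $I/I_\phi$ with the group $\mu_d$ of $d$-th roots of unity in $\kappa$. The set of $\sigma\in I$ with $\phi\in\sigma\Phi$ is a union of cosets of $I_\phi$. Let $T\subset\mu_d$ be its image. Since $|I_\phi|$ is prime to $p$, equation \eqref{eq:sums} with $j=re/d$ gives
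\[
\sum_{\zeta\in T}\zeta^r=0\qquad\text{for }0<r<d/2.
\]
The same holds for $\mu_d\setminus T$. Let $T'$ be one of these two sets with $|T'|\leq d/2$. By Newton's identities, the $r$-th elementary symmetric function of $T'$ vanishes for $0<r<d/2$. The product of the elements of $T'$ is non-zero, so either $T'$ is empty or $|T'|=d/2$. In the second case $T'$ is the set of roots of a polynomial $z^{d/2}-b$, and so is a coset of $\mu_{d/2}$. In both cases $T$ is stable under multiplication by squares in $\mu_d$.

It follows that $\phi\in\Phi$ if and only if $\phi\in\tau^2\Phi$. As $\phi$ was arbitrary, $\tau^2$ fixes $\Phi$. Finally $\langle\tau^2\rangle$ is normal in $G$, so it fixes every member of $\Omega$.
\end{proof}

\begin{prop}\label{prop:supersingular}
If $n\geq2$ and $p>2n$, there is an obstructed supersingular abelian variety of dimension $n$ over $\F_p$.
\end{prop}
\begin{proof}
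Every integer $r\geq1$ is a sum of numbers $(\ell-1)/2$ for distinct odd primes $\ell$. Indeed, Bertrand's postulate gives a prime $\ell$ with $r+2\leq\ell\leq2r+1$. The remainder $r-(\ell-1)/2$ is non-negative and smaller than $(\ell-1)/2$, and we conclude by induction. So we may choose a non-empty set $S$ of odd primes with
\[
\sum_{\ell\in S}(\ell-1)=2\lfloor n/2\rfloor.
\]
Let $\Psi$ be the product of the $C_\ell$ for $\ell\in S$, multiplied by $C_2$ if $n$ is odd. Then $\deg\Psi=n$, and we claim that $A(P_\Psi)$ is obstructed.

Suppose not. By Proposition~\ref{prop:divisibility}, every $\ell\in S$ divides $m$, and $4$ divides $m$ if $n$ is odd. Let $\overline G$ be the image of $G$ in the group of permutations of $\Omega$, and let $\gamma\in G$ be a Frobenius element, so that $\gamma$ and $I$ generate $G$. Proposition~\ref{prop:inertia} applies, because an ordinary factor does not change the $a$-number. It shows that the image of $I$ in $\overline G$ has order at most $2$. This image is normal, hence central, and so $\overline G$ is abelian. Since $\overline G$ is transitive on $\Omega$, we get $m=|\overline G|$.

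Every $\ell\in S$ therefore divides the order of $\gamma$. As $\ell$ is odd, it divides the length of some cycle of $\gamma$ on the set of $n$ conjugate pairs in $\Sigma$. A positive integer is at least the sum of its distinct prime factors, so
\[
n\geq\sum_{\ell\in S}\ell=2\lfloor n/2\rfloor+|S|.
\]
This forces $n$ to be an odd prime, $S=\{n\}$, and $\gamma$ to permute the pairs in a single cycle.

In this remaining case, a permutation of $\Sigma$ which preserves each pair and commutes with $\gamma$ is either $1$ or $c$. In particular $\gamma^n\in\{1,c\}$. Let $I_2$ be the Sylow $2$-subgroup of $I$. It is normal in $G$, and has the same image as $I$ in $\overline G$. Its orbits on the $n$ pairs all have the same size, which is a power of $2$ dividing $n$. So $I_2$ preserves each pair. Being cyclic, it then has order at most $2$, and is central in $G$. Thus $I_2\subset\{1,c\}$. We conclude that $\overline G$ is a subquotient of $\langle\gamma,c\rangle$, a group of order $2n$. This contradicts the fact that $4$ divides $m$.
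\end{proof}

Taking $n=g$ proves Theorem~\ref{thm:main}(2).

\subsection{Arbitrary Newton polygons}
It remains to combine the above with Theorem~\ref{thm:structure}.

\begin{prop}\label{prop:mixed}
Let $P$ be admissible of degree $2n$, with some root of valuation different from $\frac12$. If $p>2^n$, then $A(P)$ is obstructed.
\end{prop}
\begin{proof}
The slopes are symmetric about $\frac12$, so $\D(P)$ has at least two of them. If $A(P)\times A'$ had a CM lift with $A'$ ordinary, Theorem~\ref{thm:structure}(2) would show that $\D(P)$ is the direct sum of its isoclinic parts. This contradicts Lemma~\ref{lem:a-one}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
If the $p$-rank $f$ of the polygon is at least $g-1$, then every abelian variety over $\F_p$ with this polygon has a CM lift, by \cite[Theorem A]{oort92}. Suppose then that $n=g-f\geq2$, and note that $p>2^n\geq2n$. It suffices to find an obstructed abelian variety of $p$-rank $0$ whose slopes are the slopes of the polygon lying in $(0,1)$, with the same multiplicities. We may then multiply it by $f$ ordinary elliptic curves.

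If these slopes all equal $\frac12$, we use Proposition~\ref{prop:supersingular}. Otherwise, let $h_\lambda$ be the multiplicity of the slope $\lambda$, so that $\lambda h_\lambda\in\Z$. Put
\[
P=P_{1/2}\prod_{0<\lambda<1/2}Q_{\lambda h_\lambda,\,h_\lambda},
\]
where the product runs over the slopes which occur. Here $P_{1/2}=x^{2s}+p^s$ if $\frac12$ occurs with multiplicity $2s>0$, and $P_{1/2}=1$ if it does not occur. Each factor is admissible, and roots of different factors have different valuations. So $P$ is admissible and has the required slopes, and $A(P)$ is obstructed by Proposition~\ref{prop:mixed}.
\end{proof}

\end{document}
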